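\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{CLAIM}{Claim}

\newenvironment{proofofclaim}{\begin{list}{}{\setlength{\leftmargin}{0mm}}
  \item {\it Proof of Claim.}}{\hfill$\blacklozenge$\end{list}\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ic}{\mathsf{ic}}
\newcommand{\bl}{\mathsf{bl}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\FC}{$\mathcal{F}$-\textsc{Completion}\xspace}
\newcommand{\IC}{\textsc{Interval Completion}\xspace}
\newcommand{\MFI}{\textsc{Minimum Fill-In}\xspace}
\newcommand{\CNF}{\textsc{Min 2CNF Deletion}\xspace}
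\newcommand{\COA}{\textsc{Consecutive Ones Augmentation}\xspace}

\newcommand{\problembox}[3]{\vskip 0.2cm\noindent
\fbox{\parbox{0.97\textwidth}{#1\\
\textbf{Input :} #2\\
\textbf{Question :} #3}}\vskip 0.2cm}

\begin{document}

\title{An $O(\sqrt{\log n})$-approximation for interval completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph class $\F$, \FC asks for the smallest number of edges whose addition puts a given graph in $\F$.
Deleting vertices to reach a subclass of chordal graphs can often be approximated well, but much less is known about adding edges.
For interval graphs, the polylogarithmic guarantees obtained since 1991 concern the total number of edges of the supergraph.
They give no comparable guarantee on the number of edges added.

We give a randomized polynomial-time $O(\sqrt{\log n})$-approximation for \IC, measured by the number of added edges.
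A constant ratio is known to be impossible unless $\mathrm{P}=\mathrm{NP}$.
The proof rests on a quantitative version of the Gilmore--Hoffman characterization of interval graphs: for every graph, the optimum is within a factor of $73$ of the least number of violated clauses in an explicit 2-CNF formula.
We obtain the same ratio for \COA, and for \MFI on AT-free graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the following problem, defined for each graph class $\F$.

\problembox{\FC}{A graph $G=(V,E)$ with $n$ vertices and $m$ edges.}{Find a smallest set $E'$ of non-edges of $G$ such that $(V,E\cup E')\in\F$.}

Its two classical instances come from sparse matrix computation.
For chordal graphs it is \MFI, which counts the zeros that Gaussian elimination turns into nonzeros.
For interval graphs it is \IC, which counts the zeros stored inside the envelope of an optimally ordered symmetric matrix.
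Both problems are NP-hard~\cite{GJ79,Yan81}.

Completion is one of several ways to measure how far a graph is from $\F$.
When the distance is measured by vertex deletions, good approximation algorithms exist for many classes inside the chordal graphs.
Cao~\cite{Cao16} gave a constant ratio for interval graphs, Agrawal et al.~\cite{ALMSZ18} gave $O(\log^2 n)$ for chordal graphs, and Ahn, Kim, and Lee~\cite{AKL22} gave a constant ratio for ptolemaic graphs.
The last paper, which is our starting point, asks more broadly which large subclasses of perfect graphs admit good approximations.
We take up this question for edge additions.

Here it is important to distinguish two objectives; see Cao and Sandeep~\cite{CS16}.
The easier one is the \emph{total size} $m+|E'|$.
For interval graphs, Ravi, Agrawal, and Klein~\cite{RAK91} approximated the total size within $O(\log^2 n)$.
The ratio was lowered to $O(\log n\log\log n)$ by Even et al.~\cite{ENRS00}, to $O(\log n)$ by Rao and Richa~\cite{RR04}, and to $O(\sqrt{\log n}\log\log n)$ by Charikar et al.~\cite{CHKR10}.
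Such a guarantee can be empty as a statement about distance.
If a dense graph is one edge away from an interval graph, then the complete graph already approximates the total size within a constant.

The harder objective is $|E'|$ itself, and it is the one we use.
It has been studied intensively in parameterized complexity.
\IC is fixed-parameter tractable~\cite{VHPT09,Cao16}, can be solved in subexponential parameterized time~\cite{BFPP18}, and was recently shown to have a polynomial kernel~\cite{SBX26}.
Its approximability is poorly understood.
For \MFI, Natanzon, Shamir, and Sharan~\cite{NSS00} obtained the ratio $8\cdot\opt$.
For \IC, we are not aware of any earlier ratio of the form $n^{o(1)}$.
On the negative side, Bonnet~\cite{Bon26} recently proved that no constant ratio is achievable unless $\mathrm{P}=\mathrm{NP}$.

\problembox{\IC}{A graph $G=(V,E)$ with $n$ vertices.}{Find a smallest set $E'$ of non-edges such that $(V,E\cup E')$ is an interval graph.}

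\begin{THM}\label{thm:main}
\IC admits a randomized polynomial-time $O(\sqrt{\log n})$-approximation algorithm.
\end{THM}

A ratio for $|E'|$ is also a ratio for $m+|E'|$.
Thus the harder objective can be approximated at least as well as the easier one is in~\cite{CHKR10}.

Theorem~\ref{thm:main} has two further consequences.
In \COA~\cite[SR16]{GJ79}, we are given a $0/1$ matrix and must change as few zeros as possible into ones, so that after some permutation of the columns the ones of every row are consecutive.
The second consequence concerns graphs with no asteroidal triple, called AT-free graphs.
They include all permutation graphs and cocomparability graphs, and in particular the cobipartite graphs on which \MFI was proved NP-hard~\cite{Yan81}.

\begin{COR}\label{cor:applications}
The following problems admit randomized polynomial-time $O(\sqrt{\log n})$-approximation algorithms.
\begin{enumerate}[(1)]
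\item \COA, where $n$ is the number of rows plus the number of columns.
\item \MFI on AT-free graphs with $n$ vertices.
\end{enumerate}
\end{COR}

\subsection{Techniques}

The proof has two parts.
We first relax \IC to a problem about orienting non-edges, which is a special case of \CNF.
We then show that the relaxation loses only a constant factor.

\subsubsection{Consistent orientations}

Write $u\simeq v$ if $u=v$ or $uv\in E$.
Suppose that we have an interval model of a supergraph of $G$, and write $u\prec v$ if the interval of $u$ lies entirely to the left of that of $v$.
Then there are no vertices $a,b,c,d$, distinct or not, with
\begin{equation}\label{eq:forbidden}
a\prec b\simeq c\prec d\simeq a.
\end{equation}
We keep this property and discard everything else.
A \emph{consistent orientation} of $G$ is a relation $\prec$ on $V$ that relates only distinct nonadjacent vertices and avoids~\eqref{eq:forbidden}.
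It need not be transitive, and it may have cycles.
A non-edge $uv$ is \emph{blank} if neither $u\prec v$ nor $v\prec u$.

Let $\bl(G)$ be the least number of blank non-edges in a consistent orientation, and let $\ic(G)$ be the optimum of \IC.
Our structural result is the following.

\begin{THM}\label{thm:structure}
Every graph $G$ satisfies $\bl(G)\leq\ic(G)\leq 73\cdot\bl(G)$.
\end{THM}

Since~\eqref{eq:forbidden} involves only two oriented pairs, computing $\bl(G)$ is an instance of \CNF.
We can therefore apply the algorithm of Agarwal, Charikar, Makarychev, and Makarychev~\cite{ACMM05}.

The case $\bl(G)=0$ of Theorem~\ref{thm:structure} is classical.
If no non-edge is blank, then $G$ has no induced $C_4$, and its complement is a comparability graph by a theorem of Ghouila-Houri~\cite{GH62}.
Hence $G$ is an interval graph by the theorem of Gilmore and Hoffman~\cite{GiH64}.
The pattern~\eqref{eq:forbidden} is modeled on Fishburn's condition for interval orders~\cite{Fis70}.
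It is also related to the characterization of interval graphs by invertible pairs, due to Feder, Hell, Huang, and Rafiey~\cite{FHHR12}.

What is new is that these exact characterizations survive errors with only a linear loss.
This cannot be proved by adding the blank pairs as edges.
Each new edge creates new instances of~\eqref{eq:forbidden}, about which the orientation promises nothing.

\subsubsection{Sorting endpoints by pivots}

We never add edges explicitly.
Instead, we sort the $2n$ endpoints of the intervals that we are looking for by Quicksort, using comparisons derived from $\prec$.
The comparisons may contradict each other, but they are designed so that every run yields a supergraph of $G$.

To count the added edges, we adapt the analysis of pivoting for feedback arc sets in tournaments by Ailon, Charikar, and Newman~\cite{ACN08}.
Pivots are chosen by an averaging rule in the manner of van Zuylen and Williamson~\cite{vZW09}.
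In a tournament, every directed triangle contains an error of the optimal solution, and that error pays for the triangle.
This fails in our setting.
Three components of an interval graph may be oriented cyclically although the optimum is zero.

We therefore separate two kinds of inversions.
The first kind involves a blank pair.
For these we prove that the pivot can exchange roles with one of the inverted endpoints (Lemma~\ref{lem:exchange}), which lets us charge the inversion to the blank pair.
The second kind comes from a directed triangle.
Normally it exchanges two whole intervals and costs nothing.
We show that it creates an edge only after an inversion of the first kind, to which it can be charged in turn (Claim~\ref{claim:second}).
The charging thus stops after two rounds, and the depth of the recursion does not enter the bound.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graph terminology.}
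Graphs are finite, simple, and undirected.
A \emph{non-edge} is an unordered pair of distinct nonadjacent vertices.
For a vertex set $X$, we let $N[X]$ be the set of vertices $u$ such that $u\simeq x$ for some $x\in X$.
The symbols $\simeq$ and $N[\cdot]$ always refer to the input graph $G=(V,E)$.

\medskip

\noindent{\bf Interval graphs and endpoint orders.}
An \emph{interval model} of a graph assigns a closed real interval $I_v$ to each vertex $v$, so that distinct vertices are adjacent exactly when their intervals meet.
An \emph{interval graph} is a graph with such a model.
Every interval graph is chordal.

For each $v\in V$ we introduce two symbols $\ell_v$ and $r_v$, called the \emph{endpoints} of $v$.
Let $\Pi$ be the set of all $2n$ endpoints.
An \emph{endpoint order} is a linear order $<$ on $\Pi$ such that
\begin{equation}\label{eq:feasible}
\ell_w<r_u\qquad\text{whenever } u\simeq w.
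\end{equation}
In particular, $\ell_v<r_v$ for every $v$.
Placing $\Pi$ on the real line in this order gives intervals $[\ell_v,r_v]$, and we denote their intersection graph by $G_<$.
Distinct vertices $u,w$ are adjacent in $G_<$ if and only if $\ell_w<r_u$ and $\ell_u<r_w$.
By~\eqref{eq:feasible}, $G_<$ is an interval supergraph of $G$.

\medskip

\noindent{\bf Deleting clauses from 2-CNF formulas.}
In \CNF, the input is a set of clauses, each a disjunction of two literals.
The task is to find an assignment that violates as few clauses as possible.
The following is the only external result needed for Theorem~\ref{thm:main}.

\begin{THM}[Agarwal, Charikar, Makarychev, and Makarychev~\cite{ACMM05}]\label{thm:acmm}
\CNF on formulas with $N$ variables admits a randomized polynomial-time $O(\sqrt{\log N})$-approximation algorithm.
\end{THM}

\section{Structure of consistent orientations}\label{sec:structure}

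\subsection{Basic properties}

We begin with the easy inequality of Theorem~\ref{thm:structure}.

\begin{LEM}\label{lem:relaxation}
Every graph $G$ satisfies $\bl(G)\leq\ic(G)$.
\end{LEM}
\begin{proof}
Take an interval model of an optimal supergraph, and let $u\prec v$ if $\max I_u<\min I_v$.
The relation holds only between distinct vertices that are nonadjacent in $G$.
Vertices satisfying~\eqref{eq:forbidden} would give
\[
\max I_a<\min I_b\leq\max I_c<\min I_d\leq\max I_a,
\]
which is impossible.
So $\prec$ is consistent, and its blank non-edges are exactly the added edges.
\end{proof}

For this subsection and the next, fix a consistent orientation $\prec$ of $G$, and let $F$ be its set of blank non-edges.
Taking $c=b$ and $d=a$ in~\eqref{eq:forbidden} shows that $a\prec b$ and $b\prec a$ cannot both hold.
Hence every two vertices $u,v$ satisfy exactly one of
\[
u\simeq v,\qquad u\prec v,\qquad v\prec u,\qquad uv\in F.
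\]
For $z\in V$, define
\[
L(z):=\{u:u\prec z\}\qquad\text{and}\qquad R(z):=\{u:z\prec u\}.
\]

\begin{LEM}\label{lem:basic}
The following hold for all vertices $u,w,z$.
\begin{enumerate}[(i)]
\item If $u\prec w\prec z$, then $u\not\simeq z$.
\item If $u\prec w$ and $w\in N[L(z)]$, then $u\not\simeq z$.
\item If $w\in N[L(z)]$, then $z\notin N[L(w)]$.
\end{enumerate}
\end{LEM}
\begin{proof}
For (ii), choose $a\in L(z)$ with $w\simeq a$.
If $u\simeq z$, then $a\prec z\simeq u\prec w\simeq a$, which is forbidden.
Statement (i) is the special case of (ii) in which $w\in L(z)$.
For (iii), suppose that $z\in N[L(w)]$.
Then some vertex $u$ satisfies $u\prec w$ and $u\simeq z$, contrary to (ii).
\end{proof}

\subsection{Comparing endpoints with a pivot}\label{subsec:compare}

Each endpoint $p\in\Pi$ \emph{sends} every other endpoint either \emph{left} or \emph{right}, according to the following rules.
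\begin{itemize}
\item Let $p=\ell_z$.
It sends $r_u$ left if $u\in L(z)$, and it sends $\ell_u$ left if $u\in N[L(z)]$.
It sends all remaining endpoints right.
\item Let $p=r_z$.
It sends $\ell_u$ right if $u\in R(z)$, and it sends $r_u$ right if $u\in N[R(z)]$.
It sends all remaining endpoints left.
\end{itemize}
Informally, $\ell_z$ lets exactly the vertices of $L(z)$ finish before it, and lets a vertex start before it only when this is forced.
For three distinct endpoints $a,b,c$, we say that $c$ \emph{separates} $a$ and $b$ if it sends them to different sides.

The rules have a symmetry that we use several times.

\begin{OBS}\label{obs:mirror}
The reverse of a consistent orientation is consistent and has the same blank non-edges.
The rules above are unchanged if we reverse $\prec$, exchange $\ell_v$ with $r_v$ for every $v$, and exchange left with right.
\end{OBS}

The next two lemmas show that the rules respect the oriented pairs and the edges of $G$, respectively.

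\begin{LEM}\label{lem:agree}
If $u\prec w$, then each endpoint of $w$ sends both endpoints of $u$ left, and each endpoint of $u$ sends both endpoints of $w$ right.
\end{LEM}
\begin{proof}
By Observation~\ref{obs:mirror}, it is enough to prove the first assertion.
Since $u\in L(w)\subseteq N[L(w)]$, the endpoint $\ell_w$ sends $\ell_u$ and $r_u$ left.
Every $b\in R(w)$ satisfies $u\prec w\prec b$, so $u\not\simeq b$ by Lemma~\ref{lem:basic}(i).
Thus $u\notin N[R(w)]$, and $r_w$ also sends $\ell_u$ and $r_u$ left.
\end{proof}

\begin{LEM}\label{lem:edges}
If $u\simeq w$, then $r_u$ sends $\ell_w$ left, and $\ell_w$ sends $r_u$ right.
Moreover, no third endpoint sends $r_u$ left and $\ell_w$ right.
\end{LEM}
\begin{proof}
The first statement holds because $w\notin R(u)$ and $u\notin L(w)$.
Consider a third endpoint $p$.
If $p=\ell_z$ sends $r_u$ left, then $u\in L(z)$.
Hence $w\in N[L(z)]$, and $p$ sends $\ell_w$ left.
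If $p=r_z$ sends $\ell_w$ right, then $w\in R(z)$.
Hence $u\in N[R(z)]$, and $p$ sends $r_u$ right.
\end{proof}

We now describe all the ways in which a pivot can invert an oriented pair.
Unless the three vertices form a directed triangle, a blank pair is involved, and the endpoint of the third vertex would separate that pair if it were the pivot instead.

\begin{LEM}\label{lem:exchange}
Let $u\prec w$, let $i$ be an endpoint of $u$, and let $j$ be an endpoint of $w$.
Suppose that an endpoint $p$ of a vertex $z$ sends $j$ left and $i$ right.
Then $z\notin\{u,w\}$, and one of the following holds.
\begin{enumerate}[(a)]
\item $w\prec z\prec u$.
\item $zu\in F$, and $j$ separates $p$ and $i$.
\item $zw\in F$, and $i$ separates $p$ and $j$.
\end{enumerate}
\end{LEM}
\begin{proof}
By Lemma~\ref{lem:agree}, an endpoint of $u$ sends $j$ right and an endpoint of $w$ sends $i$ left.
So $z\notin\{u,w\}$.
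The symmetry of Observation~\ref{obs:mirror} exchanges the roles of $(u,i)$ and $(w,j)$.
It preserves (a) and exchanges (b) with (c), so we may assume that $p=\ell_z$.

Since $p$ sends $j$ left, we have $w\in N[L(z)]$.
Lemma~\ref{lem:basic}(ii) then gives $u\not\simeq z$.
Since $p$ sends $i$ right, we have $u\notin L(z)$.
Therefore $zu\in F$ or $z\prec u$.

First suppose that $zu\in F$.
By Lemma~\ref{lem:agree}, $j$ sends $i$ left, so (b) follows once we show that $j$ sends $p$ right.
If $j=\ell_w$, this holds because $z\notin N[L(w)]$ by Lemma~\ref{lem:basic}(iii).
If $j=r_w$, then $w\prec z$, since $p$ sends $j$ left.
Hence $j$ sends $p$ right by Lemma~\ref{lem:agree}.

Now suppose that $z\prec u$.
From $z\prec u\prec w$ and Lemma~\ref{lem:basic}(i), we obtain $z\not\simeq w$.
By Lemma~\ref{lem:basic}(iii), we also have $z\notin L(w)$.
Thus $w\prec z$ or $zw\in F$.
The first case is (a).
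In the second case, Lemma~\ref{lem:agree} shows that $i$ sends $p$ left and $j$ right, which gives (c).
\end{proof}

\subsection{Reduction to \CNF}\label{subsec:reduction}

We define a formula $\Phi_G$.
It has a variable $x_{uv}$ for each ordered pair $(u,v)$ of distinct nonadjacent vertices, intended to mean $u\prec v$.
It has two kinds of clauses:
\begin{align}
&x_{uv}\vee x_{vu} &&\text{for each non-edge } uv,\label{eq:positive}\\
&\neg x_{ab}\vee\neg x_{cd} &&\text{for all variables $x_{ab},x_{cd}$ with $b\simeq c$ and $d\simeq a$.}\label{eq:negative}
\end{align}
The two variables in~\eqref{eq:negative} are distinct, since $a\not\simeq b$.
The formula has at most $n^2$ variables and $O(n^4)$ clauses.

\begin{PROP}\label{prop:reduction}
Some assignment violates exactly $\bl(G)$ clauses of $\Phi_G$.
Conversely, given an assignment that violates $s$ clauses, one can find in polynomial time a consistent orientation with at most $s$ blank non-edges.
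\end{PROP}
\begin{proof}
A consistent orientation defines an assignment that satisfies all clauses~\eqref{eq:negative}.
It violates exactly those clauses~\eqref{eq:positive} that belong to blank non-edges.
This proves the first statement.

For the converse, repeat the following step as long as a clause~\eqref{eq:negative} is violated: set one of its two variables to false.
The step satisfies that clause and makes no other clause~\eqref{eq:negative} false.
It makes at most one clause~\eqref{eq:positive} false, because each variable occurs in only one such clause.
So the number of violated clauses never increases.
After at most $n^2$ steps, all clauses~\eqref{eq:negative} hold.
The true variables then define a consistent orientation with at most $s$ blank non-edges.
\end{proof}

\section{Approximation algorithm}\label{sec:algorithm}

It remains to turn a consistent orientation into an interval supergraph.

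\begin{THM}\label{thm:rounding}
There is a deterministic polynomial-time algorithm that, given a graph $G$ and a consistent orientation with set $F$ of blank non-edges, computes an endpoint order $<$ such that $|E(G_<)\setminus E(G)|\leq 73|F|$.
\end{THM}

The algorithm maintains a partition of $\Pi$ into a sequence of \emph{blocks}, starting with the single block $\Pi$.
It also maintains a set of \emph{marked} pairs, which is initially empty.
Only oriented pairs will be marked, so a marked pair is never blank.

At any moment, the \emph{weight} of an endpoint $a$ of $u$ and an endpoint $b$ of $v$ is
\[
\omega(a,b):=
\begin{cases}
9 & \text{if } uv\in F,\\
1 & \text{if $uv$ is marked},\\
0 & \text{otherwise.}
\end{cases}
\]
For a block $P$, let $\mathcal{T}(P)$ be the set of ordered triples $(a,b,c)$ of distinct endpoints in $P$ such that $c$ separates $a$ and $b$.
For $p\in P$, put
\[
\cost(p):=\sum_{(p,b,c)\in\mathcal{T}(P)}\omega(p,b)
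\qquad\text{and}\qquad
\gain(p):=\sum_{(a,b,p)\in\mathcal{T}(P)}\omega(a,b).
\]
The first sum runs over $b$ and $c$, and the second over $a$ and $b$.

As long as some block $P$ has at least two elements, the algorithm performs the following \emph{step} on $P$.
\begin{enumerate}[(i)]
\item Choose a \emph{pivot} $p\in P$ with $\cost(p)\leq\gain(p)$.
Let $z$ be the vertex of which $p$ is an endpoint.
\item Let $P^-$ and $P^+$ be the sets of endpoints in $P\setminus\{p\}$ that $p$ sends left and right, respectively.
Replace $P$ by the three blocks $P^-,\{p\},P^+$ in this order, omitting empty blocks.
\item Mark every pair $u\prec w$ such that $P^-$ contains an endpoint of $w$ and $P^+$ contains an endpoint of $u$, unless $w\prec z\prec u$.
Marks are never removed.
\end{enumerate}
When all blocks are singletons, their sequence defines the output order $<$.
Note that each block that ever appears is a set of consecutive elements of $<$.

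\begin{LEM}\label{lem:correct}
The algorithm is well defined, runs in polynomial time, and outputs an endpoint order.
\end{LEM}
\begin{proof}
We have
\[
\sum_{p\in P}\cost(p)=\sum_{(a,b,c)\in\mathcal{T}(P)}\omega(a,b)=\sum_{p\in P}\gain(p),
\]
so a pivot as required in (i) exists.
Each endpoint is a pivot at most once.
Hence there are at most $2n$ steps, and each takes polynomial time.

Let $u\simeq w$, and consider the step that puts $\ell_w$ and $r_u$ into different blocks.
Its pivot is $\ell_w$, or $r_u$, or a third endpoint that separates them.
In each case, Lemma~\ref{lem:edges} shows that $\ell_w$ is placed before $r_u$.
This proves~\eqref{eq:feasible}.
\end{proof}

The main lemma bounds the number of added edges.

\begin{LEM}\label{lem:count}
The output satisfies $|E(G_<)\setminus E(G)|\leq 73|F|$.
\end{LEM}
\begin{proof}
Consider a step with block $P$ and pivot $p$, and a triple $(p,b,c)\in\mathcal{T}(P)$.
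We call the triple a \emph{primary charge} if $\omega(p,b)=9$, and a \emph{secondary charge} if $\omega(p,b)=1$.
The weights here are those at the beginning of the step.
We say that the charge \emph{covers} the pair formed by the vertices of $b$ and $c$.
Thus each charge covers at most one pair of vertices.

Let $X$ and $Y$ be the numbers of primary and secondary charges over all steps.
Let $M$ be the set of pairs that are marked at the end.

\begin{CLAIM}\label{claim:first}
Every pair in $M$ is covered by a primary charge.
In particular, $|M|\leq X$.
\end{CLAIM}
\begin{proofofclaim}
Suppose that $u\prec w$ is marked in a step with pivot $p$.
Let $j\in P^-$ be an endpoint of $w$, and let $i\in P^+$ be an endpoint of $u$.
Apply Lemma~\ref{lem:exchange}.
Outcome (a) is excluded by the marking rule.
In outcome (b), the triple $(p,i,j)$ is a primary charge, and in outcome (c), the triple $(p,j,i)$ is one.
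Either triple covers $uw$.
\end{proofofclaim}

\begin{CLAIM}\label{claim:second}
Every pair in $E(G_<)\setminus(E(G)\cup F\cup M)$ is covered by a secondary charge.
\end{CLAIM}
\begin{proofofclaim}
Such a pair is a non-edge of $G$ that is not blank, so we may write it as $u\prec w$.
Since it is an edge of $G_<$, we have
\begin{equation}\label{eq:overlap}
\ell_w<r_u\qquad\text{and}\qquad \ell_u<r_w.
\end{equation}

Consider the step that puts $\ell_w$ and $r_u$ into different blocks.
Let $P$ be its block, and let its pivot $p$ be an endpoint of $z$.
If $p$ were $\ell_w$ or $r_u$, then Lemma~\ref{lem:agree} would give $r_u<\ell_w$, contrary to~\eqref{eq:overlap}.
Hence $p$ sends $\ell_w$ left and $r_u$ right.
Since $uw$ is never marked, it follows that
\begin{equation}\label{eq:triangle}
w\prec z\prec u.
\end{equation}
By Lemma~\ref{lem:agree}, $p$ also sends $r_w$ left and $\ell_u$ right.
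If both of these endpoints were in $P$, we would get $r_w<\ell_u$, again contrary to~\eqref{eq:overlap}.
So $\ell_u\notin P$ or $r_w\notin P$.

Suppose first that $\ell_u\notin P$.
As $\ell_u<r_u$ and $r_u\in P$, the endpoint $\ell_u$ precedes all of $P$.
Consider the earlier step that splits the last block containing $P\cup\{\ell_u\}$.
Let its pivot $p'$ be an endpoint of $z'$.
In that step, $p'$ sends all of $P$ right, and $\ell_u$ either equals $p'$ or is sent left.
It cannot equal $p'$, because $z\prec u$ and Lemma~\ref{lem:agree} imply that $\ell_u$ sends $p$ left.
Thus $p'$ sends the endpoint $\ell_u$ of $u$ left and the endpoint $p$ of $z$ right.

Consequently, that step marks the pair $z\prec u$, unless $u\prec z'\prec z$.
But $u\prec z'$ would force $p'$ to send $r_u$ left by Lemma~\ref{lem:agree}, whereas $r_u\in P$ is sent right.
Hence $zu$ is already marked when the step on $P$ begins, and $\omega(p,r_u)=1$ at that time.
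Finally, $u\prec w\prec z$ and Lemma~\ref{lem:agree} show that $\ell_w$ sends $r_u$ left and $p$ right.
Therefore $(p,r_u,\ell_w)$ is a secondary charge, and it covers $uw$.

The case $r_w\notin P$ is the mirror image.
Here $r_w$ follows all of $P$.
Let $p'$, an endpoint of $z'$, be the pivot that splits the last block containing $P\cup\{r_w\}$.
It sends all of $P$ left.
It differs from $r_w$, which sends $p$ right by~\eqref{eq:triangle}, and so it sends $r_w$ right.
We cannot have $z'\prec w$, because $p'$ sends $\ell_w\in P$ left.
Hence that step marks the pair $w\prec z$.
Since $z\prec u\prec w$, the endpoint $r_u$ sends $p$ left and $\ell_w$ right.
Therefore $(p,\ell_w,r_u)$ is a secondary charge covering $uw$.
\end{proofofclaim}

\begin{CLAIM}\label{claim:budget}
$9X+Y\leq 72|F|+8|M|$.
\end{CLAIM}
\begin{proofofclaim}
The left side is the sum of $\cost(p)$ over all chosen pivots.
By the choice of pivots, it is at most the sum of their gains.
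An ordered pair $(a,b)$ of endpoints contributes to the gain of at most one chosen pivot, because $a$ and $b$ lie in different blocks after that step.
Each pair of vertices gives rise to eight ordered pairs of endpoints.
Each of them contributes at most $9$ if the vertex pair is in $F$, at most $1$ if it is in $M$, and nothing otherwise.
\end{proofofclaim}

Claims~\ref{claim:first} and~\ref{claim:budget} give $9X+Y\leq 72|F|+8X$, that is, $X+Y\leq 72|F|$.
By Claims~\ref{claim:first} and~\ref{claim:second}, every added edge is blank or is covered by a charge.
So the number of added edges is at most $|F|+X+Y\leq 73|F|$.
\end{proof}

Theorem~\ref{thm:rounding} follows from Lemmas~\ref{lem:correct} and~\ref{lem:count}.
We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The first inequality is Lemma~\ref{lem:relaxation}.
For the second, apply Theorem~\ref{thm:rounding} to a consistent orientation with $\bl(G)$ blank non-edges.
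\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:acmm} on $\Phi_G$, which has at most $n^2$ variables.
By Proposition~\ref{prop:reduction}, this yields a consistent orientation with at most $O(\sqrt{\log n})\cdot\bl(G)$ blank non-edges.
Theorem~\ref{thm:rounding} turns it into an interval supergraph, losing a factor of at most $73$.
By Lemma~\ref{lem:relaxation}, the number of added edges is $O(\sqrt{\log n})\cdot\ic(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
For (1), let $A$ be a matrix with $s$ rows and $t$ columns, and let $k$ be its optimum.
We may assume that every row contains a one.
Booth and Lueker~\cite{BL76} showed how to find in polynomial time a column order that makes the ones of every row consecutive, if such an order exists.
So we may also assume that $k\geq 1$.

Put $W:=s^2$.
Build a graph $G$ with one vertex for each row and a clique of $W$ \emph{copies} for each column.
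Join row $i$ to all copies of column $j$ if $A_{ij}=1$.
Join two rows if they have a one in a common column.
The graph has $s+s^2t$ vertices.

Take an optimal column order.
Represent all copies of a column by the single point given by its position, and represent each row by the interval from its first one to its last one.
This is a model of an interval supergraph of $G$.
It adds at most $Wk$ edges between rows and copies, at most $\binom{s}{2}$ edges between rows, and no other edges.
Hence $\ic(G)\leq 2Wk$.

By Theorem~\ref{thm:main}, we can find an interval model of a supergraph of $G$ with $q=O(\sqrt{\log n})\cdot Wk$ added edges.
For each column $j$, select a copy $v_j$ with the fewest added edges to rows.
The selected copies have at most $q/W$ such edges in total.
The vertex $v_j$ and the rows $i$ with $A_{ij}=1$ form a clique of $G$.
Pairwise intersecting intervals have a common point, so their intervals all contain some point $y_j$.

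Sort the columns by $y_j$, breaking ties arbitrarily.
Suppose that a zero $A_{ij}$ lies between two ones of row $i$ in this order.
Then $y_j$ belongs to the interval of row $i$, so the pair formed by row $i$ and $v_j$ is an added edge.
Thus at most $q/W=O(\sqrt{\log n})\cdot k$ zeros have to be changed.

For (2), we use a theorem of M\"ohring~\cite{Moh96}: every inclusion-minimal chordal supergraph of an AT-free graph, on the same vertex set, is an interval graph.
Hence the optimum of \MFI on an AT-free graph $G$ equals $\ic(G)$.
The supergraph returned by Theorem~\ref{thm:main} is chordal, so it has the required ratio.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that the number of edges needed to make a graph an interval graph is determined, up to a constant factor, by a 2-CNF formula on its non-edges.
This gives an $O(\sqrt{\log n})$-approximation for \IC.
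Randomness and the factor $\sqrt{\log n}$ enter only through Theorem~\ref{thm:acmm}.
Any better or deterministic algorithm for \CNF therefore carries over with a constant loss.
We have not tried to optimize the constant $73$.

Our argument does not give a polylogarithmic approximation for \MFI on general graphs, and we regard this as the main remaining question.
The relaxation uses the fact that two disjoint intervals cannot change sides without meeting.
Two disjoint subtrees of a tree can do so by using a third branch.
It would be interesting to find a relaxation for chordal graphs that accounts for this and can still be rounded by pivoting.
We also ask whether the edge deletion and edge editing problems for interval graphs admit polylogarithmic approximations.

\begin{thebibliography}{99}

\bibitem{ACMM05}
Amit Agarwal, Moses Charikar, Konstantin Makarychev, and Yury Makarychev,
\emph{$O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems},
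Proceedings of STOC 2005, pp.~573--581.

\bibitem{ALMSZ18}
Akanksha Agrawal, Daniel Lokshtanov, Pranabendu Misra, Saket Saurabh, and Meirav Zehavi,
\emph{Polylogarithmic approximation algorithms for weighted-$\mathcal{F}$-deletion problems},
Proceedings of APPROX/RANDOM 2018; arXiv:1707.04908.

\bibitem{AKL22}
Jungho Ahn, Eun Jung Kim, and Euiwoong Lee,
\emph{Towards constant-factor approximation for chordal/distance-hereditary vertex deletion},
Algorithmica \textbf{84} (2022), 2106--2133; arXiv:2009.00809.

\bibitem{ACN08}
Nir Ailon, Moses Charikar, and Alantha Newman,
\emph{Aggregating inconsistent information: ranking and clustering},
J. ACM \textbf{55} (2008), no.~5.

\bibitem{BFPP18}
Ivan Bliznets, Fedor V. Fomin, Marcin Pilipczuk, and Micha{\l} Pilipczuk,
\emph{Subexponential parameterized algorithm for interval completion},
ACM Trans. Algorithms \textbf{14} (2018), no.~3.

\bibitem{Bon26}
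\'Edouard Bonnet,
\emph{Constant-factor hardness of treewidth and related parameters},
arXiv:2612.04558, 2026.

\bibitem{BL76}
Kellogg S. Booth and George S. Lueker,
\emph{Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms},
J. Comput. System Sci. \textbf{13} (1976), 335--379.

\bibitem{Cao16}
Yixin Cao,
\emph{Linear recognition of almost interval graphs},
Proceedings of SODA 2016, pp.~1096--1115.

\bibitem{CS16}
Yixin Cao and R. B. Sandeep,
\emph{Minimum fill-in: inapproximability and almost tight lower bounds},
arXiv:1606.08141, 2016.

\bibitem{CHKR10}
Moses Charikar, MohammadTaghi Hajiaghayi, Howard Karloff, and Satish Rao,
\emph{$\ell_2^2$ spreading metrics for vertex ordering problems},
Algorithmica \textbf{56} (2010), 577--604.

\bibitem{ENRS00}
Guy Even, Joseph Naor, Satish Rao, and Baruch Schieber,
\emph{Divide-and-conquer approximation algorithms via spreading metrics},
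J. ACM \textbf{47} (2000), 585--616.

\bibitem{FHHR12}
Tom\'as Feder, Pavol Hell, Jing Huang, and Arash Rafiey,
\emph{Interval graphs, adjusted interval digraphs, and reflexive list homomorphisms},
Discrete Appl. Math. \textbf{160} (2012), 697--707.

\bibitem{Fis70}
Peter C. Fishburn,
\emph{Intransitive indifference with unequal indifference intervals},
J. Math. Psychology \textbf{7} (1970), 144--149.

\bibitem{GJ79}
Michael R. Garey and David S. Johnson,
\emph{Computers and Intractability},
W. H. Freeman, 1979.

\bibitem{GH62}
Alain Ghouila-Houri,
\emph{Caract\'erisation des graphes non orient\'es dont on peut orienter les ar\^etes de mani\`ere \`a obtenir le graphe d'une relation d'ordre},
C. R. Acad. Sci. Paris \textbf{254} (1962), 1370--1371.

\bibitem{GiH64}
Paul C. Gilmore and Alan J. Hoffman,
\emph{A characterization of comparability graphs and of interval graphs},
Canad. J. Math. \textbf{16} (1964), 539--548.

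\bibitem{Moh96}
Rolf H. M\"ohring,
\emph{Triangulating graphs without asteroidal triples},
Discrete Appl. Math. \textbf{64} (1996), 281--287.

\bibitem{NSS00}
Assaf Natanzon, Ron Shamir, and Roded Sharan,
\emph{A polynomial approximation algorithm for the minimum fill-in problem},
SIAM J. Comput. \textbf{30} (2000), 1067--1079.

\bibitem{RR04}
Satish Rao and Andr\'ea W. Richa,
\emph{New approximation techniques for some linear ordering problems},
SIAM J. Comput. \textbf{34} (2004), 388--404.

\bibitem{RAK91}
R. Ravi, Ajit Agrawal, and Philip Klein,
\emph{Ordering problems approximated: single-processor scheduling and interval graph completion},
Proceedings of ICALP 1991, pp.~751--762.

\bibitem{SBX26}
Zimo Sheng, Tian Bai, and Mingyu Xiao,
\emph{Polynomial kernels for interval completion},
arXiv:2610.10319, 2026.

\bibitem{VHPT09}
Yngve Villanger, Pinar Heggernes, Christophe Paul, and Jan Arne Telle,
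\emph{Interval completion is fixed parameter tractable},
SIAM J. Comput. \textbf{38} (2009), 2007--2020.

\bibitem{Yan81}
Mihalis Yannakakis,
\emph{Computing the minimum fill-in is NP-complete},
SIAM J. Algebraic Discrete Methods \textbf{2} (1981), 77--79.

\bibitem{vZW09}
Anke van Zuylen and David P. Williamson,
\emph{Deterministic pivoting algorithms for constrained ranking and clustering problems},
Math. Oper. Res. \textbf{34} (2009), 594--620.

\end{thebibliography}
\end{document}
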